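\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dto}{\stackrel{d}{\to}}
\newcommand{\pto}{\stackrel{\P}{\to}}

\title{An elementary proof of asymptotic normality\\ for the M-estimator of tail dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the stable tail dependence function of a multivariate distribution is known up to a finite-dimensional parameter. Einmahl, Krajina and Segers (2012) showed that their rank-based M-estimator of this parameter is unique with probability tending to one, consistent and asymptotically normal, whether or not the function is differentiable. A short proof of this result is given under the original assumptions. The ranks are removed by a counting inequality, after which the argument rests on means and variances of sums of independent indicators. No functional limit theorem, maximal inequality, Skorohod construction or quantile process is used.
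\end{abstract}

\section{Introduction}

The tendency of several risks to be extreme at the same time is described by their stable tail dependence function $l$. In higher dimensions this function is usually given a parametric form. \citet{EKS12} proposed to estimate the parameter by matching weighted integrals of $l$ with those of the rank-based estimator $\hat l_n$ [\citet{H92,DH98}]. Their main result is that the resulting M-estimator is well defined, consistent and asymptotically normal. It holds in every dimension, for weights that are merely integrable, and without differentiability of $l$. In particular it applies to factor models, for which $l$ is piecewise linear.

The purpose of this paper is to prove that result, with no further assumptions, by elementary means. The obstacle is that ranks make the terms of $\hat l_n$ dependent. Let $k$ be the effective sample size, let $T_n$ be the analogue of $\hat l_n$ for known marginal distributions, which is a sum of independent terms, and let $T_{n1},\ldots,T_{nd}$ be its margins. Counting shows that
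\begin{equation}\label{count}
|\hat l_n(x)-T_n(y)|\le\sum_{j=1}^d|T_{nj}(y_j)-x_j|+\frac{d}{2k},
\qquad x\in[0,1]^d,\ y\in\R^d.
\end{equation}
We use this inequality twice. The choice $y=x$ gives a second moment bound for $\hat l_n(x)$ that does not depend on $x$. The choice $y_j=2x_j-T_{nj}(x_j)$, one Newton step towards solving $T_{nj}(y_j)=x_j$, makes the right-hand side negligible and linearizes $\hat l_n(x)$ at any fixed point where $l$ is differentiable. The moment bound then allows us to integrate the linearization over $x$. Since the remainder is dominated in mean, it never has to be controlled uniformly along a sample path.

The earlier proofs that we know of do establish such uniform control. The one in \citet{EKS12} starts from the Gaussian approximation of the multivariate tail empirical process in \citet{E97}. It continues with a Skorohod construction, the lemma of \citet{V72} for the marginal quantile processes, and the uniform continuity of the limiting Wiener process. \citet{BSV14} treat nondifferentiable $l$ by developing weak convergence with respect to a semimetric based on epi- and hypographs; \citet{LEV21} apply that theory to M-estimators. For a related least squares estimator, \citet{EKiS18} take the asymptotic normality of $\hat l_n$ from the 2012 paper. \citet{BCEV26} obtain uniform finite-sample bounds for the same linearization as ours, under regularity conditions on the derivatives of $l$, and apply them to M-estimators in growing dimension. We do not recover these uniform results. Our point is that the theorem on the M-estimator needs none of them: the only central limit theorem used below is Lindeberg's, for bounded random vectors.

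The separate ingredients are classical. Inequality \eqref{count} is a form of the bound on the increments of a distribution function by those of its margins [\citet{N06}, Lemma 2.1.5]. The combination of a variance bound with monotonicity in Lemma~\ref{local} follows the proof of the Bahadur representation by \citet{G71} and the grid argument of \citet{J69}. The Newton step is that of one-step estimation [\citet{vdV98}, Section 5.7], and the implicit function theorem is a standard tool for minimum distance estimators [e.g., \citet{F58}]. From \citet{EKS12} we keep the localization of the minimizers and the idea of pairing almost everywhere differentiability with dominated convergence, which they apply pathwise. What we add is the twofold use of \eqref{count}, which replaces the theory of empirical processes.

Sections~\ref{Stail} and~\ref{Sest} recall the model and the estimator. The theorems are stated in Section~\ref{Sres} and proved in Section~\ref{Sproofs}.

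\section{Tail dependence}\label{Stail}

Let $X_i=(X_{i1},\ldots,X_{id})$, $i=1,\ldots,n$, be a random sample from a distribution with continuous margins $F_1,\ldots,F_d$. The variables $U_{ij}:=1-F_j(X_{ij})$ are then uniform on $(0,1)$. We assume throughout that the limit
\begin{equation}\label{defl}
l(x)=\lim_{t\downarrow0}t^{-1}\P(U_{1j}\le tx_j\text{ for some }j)
\end{equation}
exists for all $x\in[0,\infty)^d$. We write $\|\cdot\|$ for the Euclidean norm, $\|x\|_1=\sum_j|x_j|$, $e_j$ for the $j$th unit vector, and $x\vee y$ for the coordinatewise maximum.

By \eqref{defl}, the function $l$ is homogeneous of order one and nondecreasing in each coordinate, and $|l(x)-l(y)|\le\|x-y\|_1$. It is also convex [\citet{BGST04}, Section 8.2]. Hence its right-hand partial derivatives $l_1,\ldots,l_d$ exist and are Borel functions with values in $[0,1]$. Like every finite convex function on an open convex set, $l$ is differentiable at almost every point of $(0,\infty)^d$ [\citet{R70}, Theorem 25.5].

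\section{Estimation}\label{Sest}

Let $k=k_n\in\{1,\ldots,n\}$ satisfy $k\to\infty$ and $k/n\to0$. With $R_i^j$ the rank of $X_{ij}$ in the $j$th marginal sample, put
\[
\hat l_n(x):=\frac1k\sum_{i=1}^n\one\Bigl\{R_i^j>n+\frac12-kx_j\text{ for some }j\Bigr\}.
\]
Suppose that $l=l(\cdot\,;\theta_0)$ is a member of a family $\{l(\cdot\,;\theta):\theta\in\Theta\}$ of stable tail dependence functions, where $\Theta\subset\R^p$. Fix an integrable function $g:[0,1]^d\to\R^q$, $q\ge p$, and set
\[
\varphi(\theta):=\int g(x)l(x;\theta)\,\dif x,\qquad Z_n:=\int g(x)\hat l_n(x)\,\dif x.
\]
Here and below, integrals are over $[0,1]^d$. Let $\hat\Theta_n$ be the set, possibly empty, of global minimizers of $\theta\mapsto\|\varphi(\theta)-Z_n\|^2$ on $\Theta$. The M-estimator $\hat\theta_n$ is an element of $\hat\Theta_n$, selected by any fixed rule, and is given a fixed value if there is none. These objects depend on the data only through the ranks, which take finitely many values, so no question of measurability arises.

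\section{Asymptotic results}\label{Sres}

\subsection{Notation}

Let $W_l$ be a centred Gaussian process on $[0,\infty)^d$ with
\begin{equation}\label{covW}
\E[W_l(x)W_l(y)]=l(x)+l(y)-l(x\vee y).
\end{equation}
In \citet{EKS12}, $W_l(x)$ is the value at $A_x=\{u:u_j\le x_j\text{ for some }j\}$ of a Wiener process with covariance $\Lambda(A\cap A')$, where $\Lambda$ is the exponent measure. This agrees with \eqref{covW}, since $\Lambda(A_x)=l(x)$ and $A_x\cup A_y=A_{x\vee y}$. We shall use only the covariance function. Put
\[
B(x):=W_l(x)-\sum_{j=1}^dl_j(x)W_l(x_je_j),\qquad
\Sigma:=\iint\E[B(x)B(y)]\,g(x)g(y)^T\,\dif x\,\dif y.
\]
When $\varphi$ has a derivative $\dot\varphi(\theta_0)\in\R^{q\times p}$ of rank $p$, write
\[
\Gamma:=\bigl(\dot\varphi(\theta_0)^T\dot\varphi(\theta_0)\bigr)^{-1}\dot\varphi(\theta_0)^T,
\qquad M(\theta_0):=\Gamma\Sigma\Gamma^T.
\]
For $y\in\R^d$, define
\[
T_n(y):=\frac1k\sum_{i=1}^n\one\Bigl\{U_{ij}\le\frac{ky_j}{n}\text{ for some }j\Bigr\},\qquad
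V_n:=\E T_n,\qquad v_n:=\sqrt k\,(T_n-V_n).
\]
The margins are $T_{nj}(s):=T_n(se_j)$ and $v_{nj}(s):=v_n(se_j)$; note that $\E T_{nj}(s)=s$ for $s\in[0,1]$. The empirical version of $B$ is
\[
B_n(x):=v_n(x)-\sum_{j=1}^dl_j(x)v_{nj}(x_j).
\]

\subsection{Results}

The next two theorems are Theorems 4.1 and 4.2 of \citet{EKS12}, with the linear term of the estimator made explicit in the second. Limits are taken as $n\to\infty$.

\begin{tm}[Existence, uniqueness and consistency]\label{Tcons}
Suppose that $\varphi:\Theta\to\varphi(\Theta)$ is a homeomorphism. Write $K_\eps:=\{\theta\in\Theta:\|\theta-\theta_0\|\le\eps\}$, and suppose that $K_{\eps_0}$ is closed in $\R^p$ for some $\eps_0>0$.
\begin{enumerate}
\item[(i)] For each $\eps\in(0,\eps_0]$, we have $\P(\varnothing\ne\hat\Theta_n\subset K_\eps)\to1$.
\item[(ii)] Suppose moreover that $\theta_0$ is an interior point of $\Theta$, that $\varphi$ is twice continuously differentiable near $\theta_0$ and that $\dot\varphi(\theta_0)$ has rank $p$. Then $\hat\Theta_n$ is a singleton with probability tending to one, and $\hat\theta_n\pto\theta_0$.
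\end{enumerate}
\end{tm}

\begin{tm}[Asymptotic normality]\label{Tan}
Let the assumptions of Theorem~\ref{Tcons}\textup{(ii)} hold, and suppose that for some $\alpha>0$:
\begin{enumerate}
\item[(C1)] $t^{-1}\P(U_{1j}\le tx_j\text{ for some }j)-l(x)=O(t^\alpha)$ as $t\downarrow0$, uniformly over $x\in[0,1]^d$ with $\|x\|_1=1$;
\item[(C2)] $k\to\infty$ and $k=o(n^{2\alpha/(1+2\alpha)})$.
\end{enumerate}
Then
\[
\sqrt k\,(\hat\theta_n-\theta_0)=\Gamma\int g(x)B_n(x)\,\dif x+o_\P(1)\dto N\bigl(0,M(\theta_0)\bigr).
\]
\end{tm}

The main step towards Theorem~\ref{Tan} is the following statement about $\hat l_n$, in which the parametric model plays no role.

\begin{pr}[Linearization in mean]\label{Plin}
Under \textup{(C1)} and \textup{(C2)}, for every integrable $g$,
\[
\E\int\|g(x)\|\,\bigl|\sqrt k\,\bigl(\hat l_n(x)-l(x)\bigr)-B_n(x)\bigr|\,\dif x\to0.
\]
\end{pr}

\begin{rem}
The remainder in Proposition~\ref{Plin} need not tend to zero at every point. Take the one-factor model with $d=2$ and $X_{i1}=X_{i2}$. Then $l(x)=\max\{x_1,x_2\}$ and $|\hat l_n-l|\le1/(2k)$ on $[0,1]^2$. Off the diagonal $B_n$ vanishes, but $B_n(s,s)=-v_{n1}(s)\dto N(0,s)$. For uniform convergence when $l$ is smooth, see Theorem 4.6 of \citet{EKS12}, which is neither used nor reproved here.
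\end{rem}

\section{Proofs}\label{Sproofs}

We discard the null event on which some $U_{ij}$ is zero or some marginal sample has a tie. For $x,y\in[0,1]^d$, the $i$th indicators in $T_n(x)$ and $T_n(y)$ can differ only if some $U_{ij}$ lies between $kx_j/n$ and $ky_j/n$. This has probability at most $(k/n)\|x-y\|_1$. Therefore, by independence,
\begin{equation}\label{var}
\E\bigl[(v_n(x)-v_n(y))^2\bigr]\le\|x-y\|_1.
\end{equation}
Taking $y=0$, we see that $\E[v_n(x)^2]\le d$ and $\E[v_{nj}(x_j)^2]\le1$, and hence that $\E[B_n(x)^2]\le(2d)^2$.

\begin{lm}\label{Lcount}
Inequality \eqref{count} holds for all $x\in[0,1]^d$ and $y\in\R^d$ simultaneously. Moreover,
\begin{equation}\label{moment}
k\,\E\bigl[(\hat l_n(x)-V_n(x))^2\bigr]\le(3d)^2,\qquad x\in[0,1]^d.
\end{equation}
\end{lm}

\begin{proof}
Let $I_j:=\{i:R_i^j>n+\frac12-kx_j\}$ and $J_j:=\{i:U_{ij}\le ky_j/n\}$. Each of these sets consists of the indices of a certain number of largest values among $X_{1j},\ldots,X_{nj}$, so one of the two contains the other. Consequently,
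\[
k|\hat l_n(x)-T_n(y)|=\Bigl|\#\bigcup_jI_j-\#\bigcup_jJ_j\Bigr|
\le\sum_j\#(I_j\,\triangle\,J_j)=\sum_j|\#I_j-\#J_j|.
\]
Since $|\#I_j-kx_j|\le\frac12$ and $\#J_j=kT_{nj}(y_j)$, this proves \eqref{count}. For $y=x$ it gives
\[
\sqrt k\,|\hat l_n(x)-V_n(x)|\le|v_n(x)|+\sum_j|v_{nj}(x_j)|+\frac d2,
\]
and the right-hand side has $L^2$-norm at most $\sqrt d+d+d/2\le3d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcons}]
Write $z_0:=\varphi(\theta_0)$. On $[0,1]^d$ we have $0\le V_n\le d$, and $V_n\to l$ pointwise by \eqref{defl}. So \eqref{moment} and dominated convergence give
\begin{equation}\label{Zcons}
\E\|Z_n-z_0\|\le\int\|g(x)\|\Bigl(\frac{3d}{\sqrt k}+|V_n(x)-l(x)|\Bigr)\dif x\to0.
\end{equation}

(i) As $\varphi^{-1}$ is continuous, there is a $\delta>0$ such that $\|\varphi(\theta)-z_0\|\le2\delta$ forces $\theta\in K_\eps$. Suppose that $\|Z_n-z_0\|\le\delta$, an event whose probability tends to one. Then the set $\{\theta\in\Theta:\|\varphi(\theta)-Z_n\|\le\delta\}$ contains $\theta_0$ and lies in $K_\eps$. It is compact, being a closed subset of $K_{\eps_0}$. The global minimum is therefore attained on this set, and nowhere else.

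(ii) A minimizer that is interior to $\Theta$ and close to $\theta_0$ solves $\Psi(\theta,Z_n)=0$, where
\[
\Psi(\theta,z):=\dot\varphi(\theta)^T\bigl(\varphi(\theta)-z\bigr).
\]
The map $\Psi$ is continuously differentiable near $(\theta_0,z_0)$ and vanishes at that point. Its derivatives there with respect to $\theta$ and $z$ are $\dot\varphi(\theta_0)^T\dot\varphi(\theta_0)$, which is invertible, and $-\dot\varphi(\theta_0)^T$. By the implicit function theorem, if $\eps$ is small enough, then for all $z$ in a neighbourhood of $z_0$ the function $\Psi(\cdot,z)$ has exactly one zero $\pi(z)$ in $K_\eps$. The map $\pi$ is continuously differentiable, with $\pi(z_0)=\theta_0$ and $\dot\pi(z_0)=\Gamma$. By (i) and \eqref{Zcons},
\begin{equation}\label{proj}
\P\bigl(\hat\Theta_n=\{\pi(Z_n)\}\bigr)\to1,
\end{equation}
and $\pi(Z_n)\pto\theta_0$.
\end{proof}

From now on assume (C1) and (C2). For nonzero $x\in[0,1]^d$, apply (C1) at the point $x/\|x\|_1$ with $t=k\|x\|_1/n$, and multiply by $\|x\|_1\le d$. By homogeneity of $l$ and (C2), this yields
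\begin{equation}\label{bias}
b_n:=\sqrt k\sup_{x\in[0,1]^d}|V_n(x)-l(x)|=O\bigl(\sqrt k\,(k/n)^\alpha\bigr)\to0.
\end{equation}
The two conditions will enter only through \eqref{bias}.

\begin{lm}\label{local}
Let $l$ be differentiable at $x\in(0,1)^d$, and let $\eta_n=O_\P(1)$ be random vectors in $\R^d$, which may depend on the sample in any way. Then
\begin{align}
\sqrt k\,\bigl(T_n(x+\eta_n/\sqrt k)-T_n(x)\bigr)&=\sum_{j=1}^dl_j(x)\eta_{nj}+o_\P(1),\label{loc1}\\
\sqrt k\,\bigl(T_{nj}(x_j+\eta_{nj}/\sqrt k)-T_{nj}(x_j)\bigr)&=\eta_{nj}+o_\P(1),\qquad j=1,\ldots,d.\label{loc2}
\end{align}
\end{lm}

\begin{proof}
Let $D_n(h)$ be the left-hand side of \eqref{loc1} or \eqref{loc2} with a fixed $h\in\R^d$ in place of $\eta_n$. Put $a:=(l_1(x),\ldots,l_d(x))^T$ in the first case and $a:=e_j$ in the second. For large $n$ we have $x+h/\sqrt k\in[0,1]^d$, so the variance of $D_n(h)$ is at most $\|h\|_1/\sqrt k$ by \eqref{var}. Its mean tends to $a^Th$ in the first case, by \eqref{bias} and differentiability, and equals $a^Th$ in the second. Thus $D_n(h)\pto a^Th$ by Chebyshev's inequality.

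For a positive integer $m$, consider the finite grid $G_m:=m^{-1}\mathbb{Z}^d\cap[-m,m]^d$. If $\eta_n\in[-m,m]^d$, round its coordinates down and up to obtain $h^-,h^+\in G_m$. The function $D_n$ is nondecreasing in each coordinate, so $D_n(h^-)\le D_n(\eta_n)\le D_n(h^+)$. As $\|a\|_1\le d$, it follows that
\[
|D_n(\eta_n)-a^T\eta_n|\le\max_{h\in G_m}|D_n(h)-a^Th|+\frac dm.
\]
The maximum tends to zero in probability. Hence, for $\eps>0$ and $m>d/\eps$,
\[
\limsup_{n\to\infty}\P\bigl(|D_n(\eta_n)-a^T\eta_n|>\eps\bigr)\le\limsup_{n\to\infty}\P\bigl(\eta_n\notin[-m,m]^d\bigr),
\]
and the right-hand side tends to zero as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Plin}]
Put $r_n(x):=\sqrt k\,(\hat l_n(x)-l(x))-B_n(x)$, a jointly measurable function of $x$ and the sample. By \eqref{moment}, \eqref{bias} and the bound on $\E[B_n(x)^2]$, there is a constant $C$ such that
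\begin{equation}\label{dom}
\E[r_n(x)^2]\le(5d+b_n)^2\le C^2\qquad\text{for all $n$ and all }x\in[0,1]^d.
\end{equation}

Fix a point $x\in(0,1)^d$ at which $l$ is differentiable. Take $\eta_{nj}:=-v_{nj}(x_j)$, which is $O_\P(1)$ by \eqref{var}, and let $y:=x+\eta_n/\sqrt k$. By \eqref{loc2},
\[
\sqrt k\,\bigl(T_{nj}(y_j)-x_j\bigr)=v_{nj}(x_j)+\eta_{nj}+o_\P(1)=o_\P(1),\qquad j=1,\ldots,d.
\]
Inequality \eqref{count} now shows that $\sqrt k\,(\hat l_n(x)-T_n(y))=o_\P(1)$. On the other hand, by \eqref{loc1} and \eqref{bias},
\[
\sqrt k\,\bigl(T_n(y)-l(x)\bigr)=v_n(x)+\sum_{j=1}^dl_j(x)\eta_{nj}+o_\P(1)=B_n(x)+o_\P(1).
\]
Adding the last two relations gives $r_n(x)\pto0$.

By \eqref{dom} and the Cauchy--Schwarz inequality, $\E|r_n(x)|\le\eps+C\,\P(|r_n(x)|>\eps)^{1/2}$ for every $\eps>0$. So $\E|r_n(x)|\to0$ for almost every $x$, while $\E|r_n(x)|\le C$ for all $x$. Fubini's theorem and dominated convergence complete the proof.
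\end{proof}

We use the Lindeberg--Feller theorem in the following form [\citet{vdV98}, Proposition 2.27]. If $S_n$ is a sum of independent centred random vectors of norm at most $c_n$, where the constants $c_n$ tend to zero, and if the covariance matrix of $S_n$ converges to $\Sigma$, then $S_n\dto N(0,\Sigma)$.

\begin{proof}[Proof of Theorem~\ref{Tan}]
The vector $S_n:=\int g(x)B_n(x)\,\dif x$ is a sum of $n$ independent centred terms, one for each observation, of norm at most $(d+1)k^{-1/2}\int\|g\|$. The union of the $i$th events counted by $T_n(x)$ and $T_n(y)$ is the $i$th event counted by $T_n(x\vee y)$. Hence, for $x,y\in[0,1]^d$,
\[
\E[v_n(x)v_n(y)]=V_n(x)+V_n(y)-V_n(x\vee y)-\frac knV_n(x)V_n(y)\to\E[W_l(x)W_l(y)].
\]
By bilinearity, $\E[B_n(x)B_n(y)]\to\E[B(x)B(y)]$. These expectations are at most $(2d)^2$ in absolute value, so dominated convergence gives
\[
\E[S_nS_n^T]=\iint\E[B_n(x)B_n(y)]\,g(x)g(y)^T\,\dif x\,\dif y\to\Sigma.
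\]
Thus $S_n\dto N(0,\Sigma)$. By Proposition~\ref{Plin}, $\sqrt k\,(Z_n-z_0)=S_n+o_\P(1)$. Finally, \eqref{proj} and the differentiability of $\pi$ at $z_0$ yield
\[
\sqrt k\,(\hat\theta_n-\theta_0)=\sqrt k\,\bigl(\pi(Z_n)-\pi(z_0)\bigr)+o_\P(1)=\Gamma S_n+o_\P(1)\dto N(0,\Gamma\Sigma\Gamma^T).\qedhere
\]
\end{proof}

\end{document}
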